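\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{Assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{A Short Proof that Overlap Gaps Obstruct\\ Approximate Message Passing in $p$-spin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and Jagannath proved that, for even $p\ge4$, Approximate Message Passing (AMP) stays a fixed distance from the ground state energy of the $p$-spin model, except with exponentially small probability. Their theorem assumes the Overlap Gap Property (OGP) on the solid cube. We give a short, self-contained proof. The path of tensors in the definition of the OGP is the rotation used in the Maurey--Pisier proof of Gaussian concentration, and one integration along it replaces the Lipschitz extension, the concentration theorem for the algorithm and the discretization. As a supplement, we give an elementary proof of the assumed OGP that does not use the Parisi formula.
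\end{abstract}

\section{Introduction}
For a tensor $B\in(\R^N)^{\otimes p}$ and a vector $u\in\R^N$, put
\[
B(u)=\sum_{1\le i_1,\dots,i_p\le N}B_{i_1,\dots,i_p}u_{i_1}\cdots u_{i_p}.
\]
Let $\calB_N=\{-1,1\}^N$ and $\calH_N=[-1,1]^N$, and define
\[
\eta(B)=\frac1N\min_{\sigma\in\calB_N}B(\sigma),\qquad m(B)=\frac1N\min_{u\in\calH_N}B(u).
\]
Throughout, $p\ge4$ is even and $A$ has i.i.d.\ $\mathcal N(0,N^{-(p-1)})$ entries, so that $\eta(A)$ is the ground state energy of the $p$-spin model.

An AMP algorithm tries to approach this energy by a bounded number of tensor contractions and coordinatewise Lipschitz maps. It produces a point $V\in\calH_N$, which is then rounded. The main theorem of Gamarnik and Jagannath \cite[Theorem~3.3]{GJ} says that, under a conjectured OGP, $A(V)/N\ge\eta(A)+\bar\mu$ with probability at least $1-e^{-cN}$. This paper gives a simpler proof of that theorem, restated below as Theorem~\ref{thm:main}. The gap $\bar\mu>0$ depends only on $p$.

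\subsubsection*{Outline of the proof}
Take an independent copy $\hat A$ of $A$ and consider the rotation
\begin{equation}\label{eq:path}
A_\theta=\cos\theta\,A+\sin\theta\,\hat A,\qquad 0\le\theta\le\pi/2 .
\end{equation}
The output $V(A_\theta)$ moves continuously in $\theta$, so the OGP forces it to be suboptimal at some random angle. The difficulty is to deduce that it is suboptimal at $\theta=0$.

The velocity of the rotation is a Gaussian tensor independent of its position. Hence the derivative in $\theta$ of the energy achieved by AMP is conditionally Gaussian with variance $O(1/N)$. By Jensen's inequality the energy is nearly constant along the \emph{entire} path, except with exponentially small probability. Failure at one angle is therefore failure at all of them. The argument looks at the algorithm only on the path, so it does not matter that AMP has no good global Lipschitz constant.

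\subsubsection*{Earlier work on the OGP and algorithms}
Playing continuity against an overlap gap goes back to Gamarnik and Sudan \cite{GS}. Chen, Gamarnik, Panchenko and Rahman \cite{CGPR} did so with correlated instances. We keep this scheme. We also keep the stability estimate \cite[Theorem~5.1]{GJ}, which we reprove as Lemma~\ref{lem:stable}. The rotation calculation is due to Maurey and Pisier \cite{Pisier}. Our contribution is to run it on the OGP path itself.

The existing arguments control the algorithm along an ensemble of instances in other ways. In \cite{GJ} the energy is extended from a set of good tensors by Kirszbraun's theorem. Gaussian concentration is applied to the extension, the two expectations are compared, and a union bound is taken over polynomially many points of the path. Huang and Sellke \cite{HS1} use Kirszbraun's theorem to obtain concentration of overlaps. Gamarnik, Jagannath and Wein \cite{GJW} discretize the path and control every step. Huang and Sellke \cite{HS2} replace it by a reversible Markov chain and prove a correlation inequality for the success and stability events. These later papers obtain more, namely the sharp Lipschitz threshold and hardness for low-degree polynomials. Our proof of Theorem~\ref{thm:main} needs no extension, no expected energy or overlap of the algorithm, and no discrete family of instances.

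The OGP assumed in \cite{GJ}, in the form stated below, is now known. It follows from the overlap gap on $\calB_N$ \cite{CGPR}, the chaos theorem of Chen, Handschy and Lerman \cite{CHL}, and Sellke's theorem that near optimizers in $\calH_N$ are near corners \cite{Sellke}. The first two rest on the zero-temperature Parisi formula and the Guerra--Talagrand bound. Eldan's simpler proof of chaos \cite{Eldan} also uses the Parisi formula. We give a direct proof from textbook Gaussian inequalities.

\medskip
Sections~\ref{sec:amp} and~\ref{sec:ogp} contain the definitions and statements. Sections~\ref{sec:prelim}--\ref{sec:proof} contain the whole proof of the main theorem. Section~\ref{sec:verify}, which that proof does not use, verifies the OGP. Section~\ref{sec:open} lists some questions.

\section{Formalism of the AMP iterations}\label{sec:amp}
Write $R(u,v)=\frac1N\sum_iu_iv_i$ and $\abs u=R(u,u)^{1/2}$. Let $B(u_1,\dots,u_p)$ be the multilinear form of $B$, and let $B(\cdot,u)\in\R^N$ be the contraction of the last $p-1$ indices of $B$ with $u$. We use the normalized operator norm
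\[
\norm B=\frac1N\max_{\abs{u_1},\dots,\abs{u_p}\le1}B(u_1,\dots,u_p).
\]
By the Cauchy--Schwarz inequality, $\norm B\le N^{p/2-1}\norm B_2$, where $\norm\cdot_2$ is the Euclidean norm. Fix $T\in\mathbb N$, $M\ge1$ and $\zeta>0$.

\begin{Assumption}\label{ass}
For $1\le t\le T$, the functions $f_t:[-M,M]^t\to\R$ and $F_t:\R\times[-M,M]^t\to\R$ are $\zeta$-Lipschitz for the Euclidean norm, and $f_t(0)=0$.
\end{Assumption}

Let $[\,\cdot\,]_M$ denote truncation to $[-M,M]$. Given a tensor $B$ and a starting point $U^0\in[-M,M]^N$, the AMP iteration of \cite{GJ} is
\begin{equation}\label{eq:amp}
x^t=f_t(U^0,\dots,U^{t-1}),\qquad U^t=\big[F_t\big(B(\cdot,x^t),U^0,\dots,U^{t-1}\big)\big]_M ,
\end{equation}
with all scalar functions acting coordinatewise. Its output and the energy it achieves are
\[
V(B)=[U^T]_1\in\calH_N,\qquad e(B)=B(V(B))/N .
\]

\section{The OGP conjecture and the main theorem}\label{sec:ogp}
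An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$. A point $u\in\calH_N$ is \emph{$\mu$-optimal} for $B$ if $B(u)/N\le m(B)+\mu$. Put $\bar\eta=\E\,\eta(A)$, which depends on $N$. The family \eqref{eq:path} is the family $\sqrt{1-\tau}A+\sqrt\tau\hat A$ of \cite{GJ}, with $\tau=\sin^2\theta$.

\begin{conjecture}[{\cite[Conjecture~3.2]{GJ}}]\label{conj}
\leavevmode
\begin{enumerate}
\item[(i)] There are $\mu>0$ and $0<\nu_1<\nu_2<1$ such that w.o.p.\ the following holds. For all $\theta_1,\theta_2\in[0,\pi/2]$, if $u_j$ is $\mu$-optimal for $A_{\theta_j}$, $j=1,2$, then
\[
\frac{\abs{R(u_1,u_2)}}{\abs{u_1}\abs{u_2}}\notin(\nu_1,\nu_2).
\]
\item[(ii)] For every $\gamma>0$ there is $\delta>0$ such that w.o.p.\ all $v_1,v_2\in\calH_N$ with $A(v_1)/N\le(1-\delta)\bar\eta$ and $\hat A(v_2)/N\le(1-\delta)\bar\eta$ satisfy $\abs{R(v_1,v_2)}\le\gamma$.
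\end{enumerate}
\end{conjecture}

The arXiv version of \cite{GJ} states (ii) with $\delta=\gamma$. That implies the form above, so we assume no more than is assumed there.\footnote{The two tolerances do need to be separated. Let $\sigma\in\calB_N$ minimize $A+\hat A$. Since $A-\hat A$ is independent of $A+\hat A$, both $A(\sigma)/N$ and $\hat A(\sigma)/N$ equal $\bar\eta/\sqrt2+o(1)$ in probability. So $v_1=v_2=\sigma$ violates (ii) when $\delta=\gamma=1/2$.}

\begin{theorem}\label{thm:main}
Let $p\ge4$ be even and assume Conjecture~\ref{conj}. There is $\bar\mu>0$, depending only on $p$, with the following property. For all $T,M,\zeta$ there are $c>0$ and $N_0$ such that, for $N\ge N_0$, all functions satisfying Assumption~\ref{ass}, and any random $U^0\in[-M,M]^N$ independent of $A$,
\[
\pr\left(\frac{A(V(A))}N\ge\frac{\min_{\sigma\in\calB_N}A(\sigma)}N+\bar\mu\right)\ge1-e^{-cN}.
\]
\end{theorem}

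Our supplementary result removes the hypothesis.

\begin{theorem}\label{thm:ogp}
Conjecture~\ref{conj} holds for every even $p\ge4$.
\end{theorem}

\section{Preliminary estimates}\label{sec:prelim}
We use the standard concentration of Gaussian maxima \cite[Chapters~2 and~5]{BLM}. If $Y,Y_1,\dots,Y_n$ are maxima of finite centered Gaussian families with variances at most $v$, then
\begin{equation}\label{eq:borell}
\pr(\abs{Y-\E Y}\ge x)\le2e^{-x^2/(2v)},\qquad \E\max_kY_k\le\max_k\E Y_k+\sqrt{2v\log n}.
\end{equation}
Let $A^\circ$ be $A$ with every entry that has a repeated index set to zero. Then $A^\circ(u)$ is affine in each coordinate of $u$.

\begin{lemma}\label{lem:typical}
There are $K\ge1$ and $c_0>0$, depending only on $p$, such that $-2\le\bar\eta\le-c_0$ for $N\ge2$, and such that for every $\epsilon>0$, w.o.p.,
\[
\norm A\le K,\qquad\max_{u\in\calH_N}\abs{A(u)-A^\circ(u)}\le\epsilon N,\qquad\abs{\eta(A)-\bar\eta}\le\epsilon,\qquad\abs{m(A)-\bar\eta}\le\epsilon .
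\]
\end{lemma}

\begin{proof}
The sphere $\{\abs u=1\}$ has a $\frac1{2p}$-net of at most $(1+4p)^N$ points. By multilinearity, $\norm A$ is at most twice the maximum of $A(u_1,\dots,u_p)/N$ over net points. These variables are $\mathcal N(0,1/N)$, so $\pr(\norm A>K)\le(1+4p)^{pN}e^{-K^2N/8}$. This gives the first bound for large $K$.

The absolute value of the multilinear form of $A-A^\circ$ is maximized over $\calH_N^p$ at one of the $2^{pN}$ vertices. At a vertex the form has variance at most $p^2$, because at most $p^2N^{p-1}$ entries have a repeated index. So the second bound fails with probability at most $2^{pN+1}e^{-\epsilon^2N^2/(2p^2)}$.

The third bound and $\bar\eta\ge-2$ follow from \eqref{eq:borell}. Since $A^\circ$ attains its minimum over $\calH_N$ at a vertex, the second and third bounds with $\epsilon/3$ give the fourth.

Finally, let $y_i=\sum_{i_2,\dots,i_p>N/2}A_{i,i_2,\dots,i_p}$, which has variance at least $2^{1-p}$. Take $\sigma_i=-\mathrm{sign}\,y_i$ for $i\le N/2$ and $\sigma_i=1$ otherwise. Then $N\bar\eta\le\E A(\sigma)=-\sum_{i\le N/2}\E\abs{y_i}\le-c_0N$.
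\end{proof}

Put $\kappa=(c_0/(4K))^{1/p}<1$. Since $\abs{B(u)}/N\le\norm B\abs u^p$,
\begin{equation}\label{eq:kappa}
\norm B\le2K\ \text{ and }\ B(u)/N\le-c_0/2\quad\Longrightarrow\quad\abs u\ge\kappa .
\end{equation}

\section{Continuous dependence on the tensor and on the angle}\label{sec:cont}
Let $\mathcal K=\{B:\norm B\le2K\}$. If $\norm A,\norm{\hat A}\le K$, the whole path \eqref{eq:path} lies in the interior of $\mathcal K$. Lipschitz constants in this section refer to the norms $\norm\cdot$ and $\abs\cdot$. The function $m$ is $1$-Lipschitz, being a minimum of $1$-Lipschitz functions.

\begin{lemma}\label{lem:stable}
For every fixed $U^0$, the maps $V$ and $e$ are $L$-Lipschitz on $\mathcal K$, with $L=L(p,T,M,\zeta)$.
\end{lemma}

\begin{proof}
Run \eqref{eq:amp} on $B,\tilde B\in\mathcal K$ and let $d_t=\sum_{s\le t}\abs{U^s-\tilde U^s}$, so that $d_0=0$. By Assumption~\ref{ass}, $\abs{x^t}$ and $\abs{\tilde x^t}$ are at most $b=\zeta M\sqrt T$, and $\abs{x^t-\tilde x^t}\le\zeta d_{t-1}$. Changing first the tensor and then one argument at a time gives
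\[
\abs{B(\cdot,x^t)-\tilde B(\cdot,\tilde x^t)}\le b^{p-1}\norm{B-\tilde B}+2Kp\,b^{p-2}\zeta d_{t-1}.
\]
Since $F_t$ and truncation are Lipschitz, $d_t\le C(d_{t-1}+\norm{B-\tilde B})$ with $C=C(p,T,M,\zeta)$. By induction, $\abs{V(B)-V(\tilde B)}\le d_T\le C'\norm{B-\tilde B}$. Changing one argument at a time again gives $\abs{e(B)-e(\tilde B)}\le\norm{B-\tilde B}+2Kp\abs{V(B)-V(\tilde B)}$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:rotate}
If $g:\mathcal K\to\R$ is $L$-Lipschitz and $\epsilon>0$, then
\[
\pr\Big(\norm A,\norm{\hat A}\le K\ \text{ and }\ \max_{\theta}\abs{g(A_\theta)-g(A)}\ge\epsilon\Big)\le2\exp\Big(-\frac{2\epsilon^2N}{\pi^2L^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $G(B)=\nabla g(B)$ at interior points of $\mathcal K$ where $g$ is differentiable, and $G(B)=0$ elsewhere. Then $\norm{G(B)}_2\le LN^{p/2-1}$ for all $B$. The velocity $\dot A_\theta=-\sin\theta\,A+\cos\theta\,\hat A$ has the law of $A$ and is independent of $A_\theta$. So, given $A_\theta$, the Euclidean inner product $Z_\theta=G(A_\theta)\cdot\dot A_\theta$ is a centered Gaussian with variance at most $L^2/N$. Hence $\E e^{\lambda\abs{Z_\theta}}\le2e^{\lambda^2L^2/(2N)}$ for $\lambda>0$.

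On the event in the lemma, $\theta\mapsto g(A_\theta)$ is Lipschitz. Each $A_\theta$ has a density, so by the theorems of Rademacher and Fubini the derivative of this function almost surely equals $Z_\theta$ for almost every $\theta$. The event therefore forces $\int_0^{\pi/2}\abs{Z_\theta}\,d\theta\ge\epsilon$. By the inequalities of Markov and Jensen, its probability is at most
\[
e^{-2\lambda\epsilon/\pi}\cdot\frac2\pi\int_0^{\pi/2}\E e^{\lambda\abs{Z_\theta}}\,d\theta\le2\exp\Big(-\frac{2\lambda\epsilon}\pi+\frac{\lambda^2L^2}{2N}\Big).
\]
Take $\lambda=2\epsilon N/(\pi L^2)$.
\end{proof}

\section{The OGP obstructs AMP. Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Take $\mu,\nu_1,\nu_2$ from Conjecture~\ref{conj}(i), and take $\delta\le1/2$ from (ii) with $\gamma=\nu_1\kappa^2$. Set
\[
\bar\mu=\epsilon=\tfrac15\min(\mu,\delta c_0).
\]
Condition on $U^0$; no constant below depends on it. Apply Lemma~\ref{lem:typical} to $A$ and $\hat A$, and Lemma~\ref{lem:rotate} to $e$ and $m$. W.o.p.\ the conclusions of Lemma~\ref{lem:typical} and Conjecture~\ref{conj} hold, and both $e(A_\theta)$ and $m(A_\theta)$ stay within $\epsilon$ of their values at $\theta=0$.

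Suppose that $e(A)<\eta(A)+\epsilon$ on this event. Then for every $\theta$,
\[
e(A_\theta)\le\bar\eta+3\epsilon\le(1-\delta)\bar\eta\le-c_0/2,\qquad m(A_\theta)\ge\bar\eta-2\epsilon .
\]
So $V_\theta=V(A_\theta)$ is $\mu$-optimal for $A_\theta$, and $\abs{V_\theta}\ge\kappa$ by \eqref{eq:kappa}. By Lemma~\ref{lem:stable} the function
\[
\theta\longmapsto\frac{\abs{R(V_0,V_\theta)}}{\abs{V_0}\abs{V_\theta}}
\]
is continuous. It equals $1$ at $\theta=0$, and by (ii) it is at most $\gamma/\kappa^2=\nu_1$ at $\theta=\pi/2$. It therefore takes a value in $(\nu_1,\nu_2)$, which contradicts (i). Hence $e(A)\ge\eta(A)+\bar\mu$ w.o.p. \qed

\section{Verification of the conjecture}\label{sec:verify}
This section proves Theorem~\ref{thm:ogp}. As in \cite{CGPR}, we bound the ground state energy of two coupled systems whose overlap is constrained. For independent systems, a small overlap $q$ costs energy of order $q^2$. We show that correlating the systems recovers only $o(q^2)$.

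Let $H=-A$ and $H'=-\hat A$, regarded as processes on $\calB_N$. Each has covariance $NR(\sigma,\tau)^p$. Put $\Gamma=-\bar\eta\le2$. For $t\in[0,1]$ and an interval $I$, define $H_t=tH+\sqrt{1-t^2}H'$ and
\[
D_t(I)=\frac1N\,\E\max\big\{H(\sigma)+H_t(\sigma'):\ \sigma,\sigma'\in\calB_N,\ \abs{R(\sigma,\sigma')}\in I\big\}.
\]
We need three more standard facts about centered Gaussian families $X,Y$ on a finite set $S$; see \cite[Chapter~7]{Vershynin} and \cite[Chapter~1]{Panchenko}.
\begin{itemize}
\item \emph{Sudakov--Fernique.} If $\E(X_x-X_y)^2\le\E(Y_x-Y_y)^2$ for all $x,y$, then $\E\max X\le\E\max Y$.
\item \emph{Sudakov minoration.} If $\E(X_x-X_y)^2\ge a^2$ for all $x\ne y$, then $a\sqrt{\log\abs S}\le C\,\E\max X$, with $C$ universal.
\item \emph{Interpolation.} If $X^t$ has covariance $C_0+tC_1$, then
\begin{equation}\label{eq:ibp}
\frac d{dt}\E\log\sum_xe^{X^t_x}=\frac12\E\big\langle C_1(x,x)-C_1(x,y)\big\rangle,
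\end{equation}
where $\langle\cdot\rangle$ averages over independent $x,y$ drawn with weights proportional to $e^{X^t}$.
\end{itemize}

\begin{lemma}\label{lem:indep}
There is $c_1>0$ such that, for each $q\in(0,1)$ and all large $N$,
\[
D_0([q,1])\le2\Gamma-c_1q^2 .
\]
\end{lemma}

\begin{proof}
Let $X,X'$ be further independent copies of $H$. For nonempty $S\subset\calB_N$, put $w(S)=\frac1N\E_X\max_SX$.

\emph{Step 1.} Let $g$ be a standard Gaussian vector. We claim that for fixed nonempty $S,S'\subset\calB_N$,
\begin{equation}\label{eq:width}
\frac1N\E\max_{S\times S'}\sum_ig_i\sigma_i\sigma_i'\le C\big(w(S)+w(S')+N^{-1/2}\big).
\end{equation}
Choose a maximal subset $S_0\subset S$ whose distinct points have $\abs R\le1/2$. Sudakov minoration gives $\log\abs{S_0}\le CNw(S)^2$. By maximality, $S$ is covered by the $2\abs{S_0}$ caps $\{\sigma\in S:R(\sigma,\pm\sigma^0)>1/2\}$ with $\sigma^0\in S_0$. Two points $\sigma,\tau$ of one cap make an angle less than $2\pi/3$. So $R=R(\sigma,\tau)>-1/2$, and
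\[
\norm{\sigma-\tau}_2^2=2N(1-R)\le4N(1-R^2)\le4N(1-R^p)=2\,\E(X(\sigma)-X(\tau))^2 .
\]
Cover $S'$ in the same way. Coordinatewise products satisfy
\[
\norm{\sigma\sigma'-\tau\tau'}_2^2\le2\norm{\sigma-\tau}_2^2+2\norm{\sigma'-\tau'}_2^2 .
\]
On a product of two caps we may therefore apply Sudakov--Fernique to compare $\sum_ig_i\sigma_i\sigma_i'$ with $2X(\sigma)+2X'(\sigma')$. Its expected maximum there is at most $2N(w(S)+w(S'))$. By \eqref{eq:borell}, maximizing over the products of caps adds at most $\sqrt{2N\log(4\abs{S_0}\abs{S_0'})}$. This proves \eqref{eq:width}.

\emph{Step 2.} For $a>0$ let $S=\{\sigma:H(\sigma)\ge\max H-aN\}$, and define $S'$ from $H'$ in the same way. We use a perturbation of the kind familiar from Chatterjee's work on chaos \cite{Chatterjee}. The process $H+\sqrt aX$ has the law of $\sqrt{1+a}\,H$. Restricting its maximum to $S$ gives
\[
\Gamma+a\ge\sqrt{1+a}\,\Gamma\ge\Gamma-a+\sqrt a\,\E w(S).
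\]
So $\E w(S)=\E w(S')\le2\sqrt a$.

\emph{Step 3.} The set $S'$ is independent of $S$, and its law is invariant under coordinate sign changes. Also $S=-S$, as $p$ is even. Therefore, with independent uniform signs $s_i$,
\[
\E\max_{S\times S'}\abs{R(\sigma,\sigma')}=\frac1N\E\max_{S\times S'}\sum_is_i\sigma_i\sigma'_i\le C_2\big(\sqrt a+N^{-1/2}\big).
\]
The inequality follows from Jensen's inequality with $g_i=s_i\abs{g_i}$, then \eqref{eq:width} and Step~2.

Take $a=(q/(4C_2))^2$. For large $N$, Markov's inequality shows that with probability at least $1/2$ no pair in $S\times S'$ has $\abs R\ge q$. The difference $\max H+\max H'-\max_{\abs R\ge q}(H(\sigma)+H'(\sigma'))$ is always nonnegative, and on this event it is at least $aN$. Hence $D_0([q,1])\le2\Gamma-a/2$.
\end{proof}

\begin{lemma}\label{lem:entropy}
For $b>0$, we have $\frac1N\E\log\sum_\sigma e^{bH(\sigma)}\le b\Gamma+\sqrt{2/b}+\frac{\log2}N$.
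\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the Gibbs average at inverse temperature $b$, and let $\mathrm{Ent}$ be the entropy of the Gibbs measure. Then $\log\sum e^{bH}=b\langle H\rangle+\mathrm{Ent}\le b\max H+\mathrm{Ent}$.

For any $j$, the configuration $\sigma$ is determined by $\sigma_j$ and the products $\sigma_i\sigma_j$. A random sign with mean $z$ has entropy at most $\sqrt{1-z^2}$. Subadditivity of entropy, averaging over $j$ and concavity give
\[
\mathrm{Ent}\le\log2+\frac1N\sum_{i,j}\sqrt{1-\langle\sigma_i\sigma_j\rangle^2}\le\log2+N\sqrt{\langle1-R^2\rangle},
\]
where $R$ is the overlap of two independent samples. By \eqref{eq:ibp} applied to $\sqrt tH$, we have $\E\langle H\rangle=bN\,\E\langle1-R^p\rangle$. Since $\E\langle H\rangle\le\Gamma N\le2N$, it follows that $\E\langle1-R^2\rangle\le2/b$. Jensen's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:gap}
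Fix $\Lambda>1$. For every sufficiently small $q>0$, all large $N$ and all $t\in[0,1]$,
\[
D_t([q,\Lambda q])\le2\Gamma-c_1q^2/4 .
\]
\end{prop}

\begin{proof}
Let $\varphi(t)=\frac1N\E\log\sum e^{\beta(H(\sigma)+H_t(\sigma'))}$, where the sum is over pairs with $\abs{R(\sigma,\sigma')}\in[q,\Lambda q]$. In the covariance of the exponent at $(\sigma,\sigma')$ and $(\tau,\tau')$, the coefficient of $t$ is
\[
\beta^2N\big(R(\sigma,\tau')^p+R(\sigma',\tau)^p\big).
\]
This is nonnegative because $p$ is even, and on the diagonal it is at most $2\beta^2N(\Lambda q)^p$. So \eqref{eq:ibp} gives $\varphi'\le\beta^2(\Lambda q)^p$.

For $0<b\le\beta$, split the exponent at $t=0$ as $\beta=(\beta-b)+b$. Lemmas~\ref{lem:indep} and~\ref{lem:entropy} give
\[
\varphi(0)\le(\beta-b)(2\Gamma-c_1q^2)+2b\Gamma+2h,\qquad h=\sqrt{2/b}+\tfrac{\log2}N .
\]
Hence
\[
D_t([q,\Lambda q])\le\frac{\varphi(t)}\beta\le2\Gamma-\Big(1-\frac b\beta\Big)c_1q^2+\frac{2h}\beta+\beta(\Lambda q)^p .
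\]
Fix $b$ so that $h\le c_1^2/(128\Lambda^p)$ for large $N$, and take $\beta=c_1/(8\Lambda^pq^2)$. Since $p\ge4$, each of the last two terms is at most $c_1q^2/8$. For small $q$ we also have $\beta\ge2b$, and the claim follows.
\end{proof}

We pass from $\calB_N$ to $\calH_N$ by random rounding.

\begin{lemma}\label{lem:round}
Fix $\theta_1,\theta_2\in[0,\pi/2]$, an interval $[\alpha,\alpha']$ and $\epsilon>0$, and put $t=\cos(\theta_1-\theta_2)$. Suppose that $D_t([\alpha,\alpha'])\le2\Gamma-16\epsilon$ for all large $N$. Then w.o.p.\ there are no $\epsilon$-optimal points $u_1,u_2$ for $A_{\theta_1},A_{\theta_2}$ with
\[
\alpha+2N^{-1/2}\le\abs{R(u_1,u_2)}\le\alpha'-2N^{-1/2}.
\]
\end{lemma}

\begin{proof}
The pair $(-A_{\theta_1},-A_{\theta_2})$ has the law of $(H,H_t)$. W.o.p.\ Lemma~\ref{lem:typical} holds for both tensors and, by \eqref{eq:borell}, every pair $\sigma^1,\sigma^2\in\calB_N$ with $\abs{R(\sigma^1,\sigma^2)}\in[\alpha,\alpha']$ satisfies
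\begin{equation}\label{eq:pair}
\tfrac1N\big(A_{\theta_1}(\sigma^1)+A_{\theta_2}(\sigma^2)\big)\ge2\bar\eta+15\epsilon .
\end{equation}
Fix such tensors, and suppose that $u_1,u_2$ exist. Draw $\sigma^1,\sigma^2\in\calB_N$ with all coordinates independent and with means $u_1,u_2$. The mean of $A^\circ_{\theta_j}(\sigma^j)$ is $A^\circ_{\theta_j}(u_j)$. So the nonnegative variable
\[
\textstyle\sum_{j=1,2}\big(A_{\theta_j}(\sigma^j)/N-m(A_{\theta_j})\big)
\]
has mean at most $6\epsilon$, and it is at most $12\epsilon$ with probability at least $1/2$. By Chebyshev's inequality, $\abs{R(\sigma^1,\sigma^2)-R(u_1,u_2)}\le2N^{-1/2}$ with probability at least $3/4$. For an outcome with both properties, the left side of \eqref{eq:pair} is at most $2\bar\eta+14\epsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ogp}]
For (ii) we may assume $\gamma<1$. Put $q=\gamma/2$ and $\epsilon=c_1q^2/16$. Apply Lemma~\ref{lem:indep}, and then Lemma~\ref{lem:round} with the interval $[q,2]$. W.o.p., any $\epsilon$-optimal points for $A$ and $\hat A$ have $\abs R<\gamma$. With $\delta=\epsilon/4$, Lemma~\ref{lem:typical} shows that w.o.p.\ the points $v_1,v_2$ in (ii) are $\epsilon$-optimal.

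For (i), take $\Lambda=4/\kappa^2$ and a value $q<1/\Lambda$ for which Proposition~\ref{prop:gap} holds. Set
\[
\epsilon=\min(c_1q^2/64,\ c_0/4),\qquad\mu=\epsilon/2,\qquad\nu_1=2q/\kappa^2,\qquad\nu_2=3q/\kappa^2 .
\]
Fix a finite $\epsilon/(8K)$-net of $[0,\pi/2]$. W.o.p.\ $\norm A,\norm{\hat A}\le K$, Lemma~\ref{lem:typical} holds at each net point, and Lemma~\ref{lem:round} holds with the interval $[q,\Lambda q]$ at each pair of net points.

On this event $\norm{A_\theta-A_{\theta'}}\le2K\abs{\theta-\theta'}$. So a $\mu$-optimal point $u$ for $A_\theta$ is $\epsilon$-optimal at the nearest net point. Its energy there is at most $\bar\eta+2\epsilon\le-c_0/2$, so $\kappa\le\abs u\le1$ by \eqref{eq:kappa}. A pair violating (i) would therefore have $\abs{R(u_1,u_2)}\in(2q,3q/\kappa^2)$. Lemma~\ref{lem:round} excludes this for large $N$.
\end{proof}

\section{Remaining questions}\label{sec:open}
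The proof of Theorem~\ref{thm:main} uses nothing about AMP beyond Lemma~\ref{lem:stable}. It applies, with the same $\bar\mu$, to every map into $\calH_N$ whose Lipschitz constant on $\mathcal K$ is bounded in $N$. Like the theorem in \cite{GJ}, it concerns $V$ and says nothing about a discontinuous rounding applied to $V$ afterwards. It would be interesting to treat such roundings by a similar argument.

It is also natural to ask for a version of Section~\ref{sec:verify} for odd $p$. The main obstacle is the sign of the covariance term in Proposition~\ref{prop:gap}. For $p=3$ the error terms there would also have to be improved.

\end{document}
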